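\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{theorem}{\textbf{Theorem}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Fca}{\mathcal{F}}
\newcommand{\Rca}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ru}{\rho_{\mathrm{u}}}
\newcommand{\rd}{\rho_{\mathrm{d}}}
\newcommand{\Cs}{C_{\mathrm{sum}}}

\title{On the Capacity of the Non-Coherent\\ Massive MIMO Downlink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A base station with $M$ antennas sends private messages to $K$ users over a reciprocal Rayleigh block-fading channel in time-division duplex. No terminal is given the fading. The users have arbitrary spatial covariance matrices of bounded norm, and any interactive protocol is allowed. We determine the capacity region to within a gap that depends neither on $M$ nor on the covariance matrices. Consequently the exact growth of the region with $\log M$, and thus the unavoidable cost of pilot contamination, is given by a matroid union formula. One-way training with random-phase pilots comes within the gap, so feedback, two-way training and optimized pilot assignment gain only a bounded rate. For spatially white fading with coherence time $T$, we also show that the sum capacity at signal-to-noise ratio $\rho\ge1$ is $i^*(1-i^*/T)\log(M\rho)$, with $i^*=\min[M,K,\lfloor T/2\rfloor]$, up to a term that is double-logarithmic in $\rho$ and independent of $M$. The latter converse uses a subspace count like that of non-coherent network coding.
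\end{abstract}

\centerline{\textbf{Keywords}}
Massive MIMO, non-coherent communication, reciprocity, pilot contamination, subspace coding, capacity region, matroid union.

\section{Introduction}

A large antenna array can serve many users at once, provided that it knows their channels. Massive MIMO obtains this knowledge from reciprocity \cite{Mar06,Mar10}: in each coherence block of $T$ slots the users first send pilots, and the base station then beamforms along its estimates. If the channels were known for free, each of the $K$ users would get a rate growing as $\log M$ in the number of antennas.

Pilots, however, take slots away from data. With one pilot per user nothing is left once $K\ge T$. With fewer pilots than users, the base station observes only mixtures of the channels, and a beam aimed at one user also reaches others. This effect is called pilot contamination, and it was first seen as a ceiling on the rates \cite{Mar10,JAMV11}. Many remedies have been proposed, including precoding across sites \cite{AM12}, pilot assignment based on spatial covariance \cite{YGFL13}, blind estimation \cite{MCV14}, and superimposed pilots \cite{UVV17}.

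Each of these works analyzes a particular protocol, which leaves three questions open: {\sf (i)} what rates are possible when the terminals may use the uplink and the downlink in any way they like, {\sf (ii)} how does the answer depend on the spatial covariances, and {\sf (iii)} how much is lost by plain one-way training.

We answer these questions in two regimes. In the first, the signal-to-noise ratios are fixed, while $M$ and the covariance matrices are arbitrary. We find the whole capacity region to within a constant. The covariances enter only through their $K\times K$ Gram matrix, and the protocol only through the distribution of the number of uplink slots in a block. In the second regime the fading is spatially white, and both $M$ and the signal-to-noise ratio may be large. There we find the leading term of the sum capacity. Our results are not exact capacity formulas, and we have not tried to make the gaps numerically small.

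The closest earlier results are lower bounds. Ashikhmin and Marzetta \cite{AM12} obtained unbounded rates with reused pilots by inverting the matrix of large-scale fading coefficients. Bj\"ornson, Hoydis and Sanguinetti \cite{BHS18} showed that users sharing a pilot have unbounded rates whenever their covariance matrices are asymptotically linearly independent. Neumann \emph{et al.} \cite{NWJU18} reached such rates with bilinear processing, in whose analysis the Gram matrix of the covariances appears. Our precoder is built on these ideas. We know of no matching converse: the standard upper bound reveals the channel to the terminals, and so ignores both training and contamination.

Converses that account for training are known for one-way channels \cite{MH99,ZT02,NYG20}, where the number of degrees of freedom never exceeds about $T/4$. The same figure is a familiar design rule for time-division duplex \cite{Mar06}. Those converses do not cover reciprocal systems, since they take the input to be independent of the fading.

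Our converse for white fading uses a subspace count like that in the work of Jafari Siavoshani, Mohajer, Fragouli and Diggavi \cite{JMFD11} on the subspace codes of \cite{KK08}. They showed that a channel which multiplies its input by an unknown matrix over $\mathbb{F}_q$ is equivalent to a channel on subspaces. By counting the distinguishable subspaces of each dimension and optimizing over the dimensions, they obtained a capacity of the form $i^*(T-i^*)\log q$. In our setting a subspace appears in each direction of transmission. The uplink signals determine a subspace of $\Cbb^K$, and the base station has array gain only within it. The downlink signals determine a subspace of $\Cbb^T$, and at high signal-to-noise ratio we count how many of these can be told apart.

In \S\ref{sec:model} we set up the model, and in \S\ref{sec:main} we state and discuss the results. The two regimes are treated in \S\ref{sec:region} and \S\ref{sec:white}, and \S\ref{sec:concl} concludes. The preliminary lemmas are proved in Appendix~\ref{app:proofs}.

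\section{Channel Model and Notation}\label{sec:model}

\subsection{Notation}\label{sec:notation}

Logarithms are natural and $[K]=\{1,\dots,K\}$. For $S\subseteq[K]$ we write $y_S$ for a subvector, $A_S$ for a principal submatrix, and $R(S)=\sum_{k\in S}R_k$. An empty determinant equals one. The entrywise product of matrices is $A\circ B$ and the positive semidefinite order is $\preceq$. The spectral and Frobenius norms are $\|A\|$ and $\|A\|_F$. The vector with entries $\max[R_k-\delta,0]$ is denoted by $(R-\delta)^+$.

For a nondecreasing set function $F$ with $F(\emptyset)=0$, let
\[
\mathcal{P}(F)\triangleq\{R\in\mathbb{R}_+^K:\ R(S)\le F(S)\text{ for all }S\subseteq[K]\}.
\]
By restricting to the coordinates that exceed $\delta$, we see that
\begin{equation}\label{eq:shift}
R(S)\le F(S)+|S|\delta\ \text{ for all }S\quad\Longrightarrow\quad (R-\delta)^+\in\mathcal{P}(F).
\end{equation}
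Each ordering of $[K]$ defines a \emph{corner point}, whose coordinates are the increments of $F$ as the elements are added in that order. If $F$ is submodular, the corner points lie in $\mathcal{P}(F)$, and every point of $\mathcal{P}(F)$ is dominated by a convex combination of them \cite{Edm70}. For $A\succeq0$, the function $S\mapsto\log\det(I+A_S)$ is nondecreasing and submodular.

\begin{definition}[The function $f_b$]\label{def:f}
For a $K\times K$ matrix $\Lambda\succeq0$ and an integer $b\ge1$, let
\[
f_b(S)\triangleq\max\ \sum_{\tau=1}^b\log\det(I+\Lambda_{S_\tau}),
\]
where the maximum is over the partitions of $S$ into $b$ possibly empty sets $S_1,\dots,S_b$. Let $f_0=0$.
\end{definition}

\subsection{Preliminary Lemmas}

The first two lemmas compare an arbitrary pilot matrix, and a random one, with the best partition.

\begin{lemma}\label{lem:upper}
For every $U\in\Cbb^{K\times b}$ and every $S\subseteq[K]$,
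\[
\log\det\big(I+(\Lambda\circ UU^\dagger)_S\big)\le f_b(S)+\sum_{k\in S}\log\big(1+b\,(UU^\dagger)_{kk}\big).
\]
\end{lemma}

\begin{lemma}\label{lem:phase}
If the entries of $U\in\Cbb^{K\times b}$ are independent and uniform on the unit circle, then
\[
\E\log\det\big(I+(\Lambda\circ UU^\dagger)_S\big)\ge f_b(S)\qquad\text{for all }S\subseteq[K].
\]
\end{lemma}

To predict channel outputs we use the following heavy-tailed density.

\begin{lemma}\label{lem:density}
Let $A$ have $m$ rows and let $\Sigma=I+AA^\dagger$. Then
\[
\varphi_\Sigma(y)\triangleq\frac{m!}{\pi^m\det\Sigma}\,\big(1+y^\dagger\Sigma^{-1}y\big)^{-m-1}
\]
is a probability density on $\Cbb^m$. If $y=A\xi+\eta$, then $y^\dagger\Sigma^{-1}y\le\|\xi\|^2+\|\eta\|^2$.
\end{lemma}

The last lemma takes the place of the count of subspaces of $\mathbb{F}_q^T$ in \cite{JMFD11}. It allows each dimension to have its own power level.

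\begin{lemma}\label{lem:cover}
For all $n,K\ge1$ there are a countable set $\mathcal{A}_n$ of positive definite $n\times n$ matrices and a probability distribution $\mu$ on it with the following property. For every $G\succeq I$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, some $A\in\mathcal{A}_n$ satisfies $A\succeq G$ and
\[
\log\frac{(\det A)^K}{\mu(A)}\le\sum_{i=1}^{\min[K,n]}(n+K-2i+1)\log\lambda_i+O\big(\log\log(16\lambda_1)\big).
\]
The implied constant depends only on $n$ and $K$.
\end{lemma}

\subsection{The Non-Coherent Reciprocal Channel Model}

Time is divided into blocks of $T\ge2$ slots. In each block, user $k$ has a channel vector $h_k\sim\CN(0,\Phi_k)$ in $\Cbb^M$. These vectors are independent across users and blocks, and no terminal observes them directly. The covariance matrices are known, and are normalized so that $\|\Phi_k\|\le1$. The $M$ antennas may form one array, or may be spread over several sites with a common encoder.

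Every slot is either a downlink slot or an uplink slot. In a downlink slot $t$ the base station sends $x_t\in\Cbb^M$, and user $k$ receives
\[
y_{k,t}=h_k^\dagger x_t+z_{k,t}.
\]
In an uplink slot user $k$ sends $u_{k,t}\in\Cbb$, and the base station receives
\[
r_t=\sum_{k=1}^K u_{k,t}h_k+v_t .
\]
The noise vectors $z_t$ and $v_t$ have independent $\CN(0,1)$ entries. We regard both as defined in every slot.

\begin{definition}[Protocol]
A protocol over $N$ blocks conveys independent uniform messages $W_1,\dots,W_K$ at rates $R_1,\dots,R_K$ nats per slot. All terminals share a random variable $\omega$, independent of the messages, fading and noise. The base station chooses the direction of each slot, and the input $x_t$, from the messages, $\omega$ and its past observations. The users learn the directions for free. User $k$ chooses $u_{k,t}$, and finally decodes $W_k$, from $\omega$, the directions and its own past observations. The inputs satisfy
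\[
\E\sum_t\|x_t\|^2\le NT\rd,\qquad \E\sum_t|u_{k,t}|^2\le NT\ru\quad(k\in[K]),
\]
where $\rd,\ru>0$.
\end{definition}

The capacity region $\Rca$ is the closure of the set of rate vectors achievable with vanishing error probability, and $\Cs=\max_{R\in\Rca}R([K])$. The definition covers pilots in either direction, analog and digital feedback, and blind estimation from uplink data, which may be viewed as part of $\omega$.

From now on $f_b$ refers to the matrix
\begin{equation}\label{eq:Lambda}
\Lambda\triangleq\ru\rd\,\Gamma,\qquad \Gamma_{kl}\triangleq\tr(\Phi_k\Phi_l).
\end{equation}
Thus $\Gamma$ is the Gram matrix of the covariance matrices.

\section{Main Results}\label{sec:main}

\subsection{Arbitrary Spatial Covariances}

Let $p=(p_0,\dots,p_T)$ range over the probability vectors, and define
\[
\Rca^*\triangleq\bigcup_p\mathcal{P}(F_p),\qquad F_p(S)\triangleq\sum_{b=0}^Tp_b\Big(1-\frac bT\Big)f_b(S).
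\]
Here $p_b$ should be read as the fraction of blocks with $b$ uplink slots.

\begin{theorem}\label{thm:region}
Let $\delta=\log\big[500K^2T^8(1+\ru)(1+\rd)^4\big]$. For every $M$ and all covariance matrices with $\|\Phi_k\|\le1$,
\[
R\in\Rca\ \Longrightarrow\ (R-\delta)^+\in\Rca^*,\qquad\quad R\in\Rca^*\ \Longrightarrow\ (R-\delta)^+\in\Rca .
\]
Moreover,
\[
\Big|\Cs-\max_{0\le b\le T}\Big(1-\frac bT\Big)f_b([K])\Big|\le K\delta .
\]
The same statements hold if all past outputs of the users are fed back to the base station noiselessly and at no cost.
\end{theorem}

Theorem~\ref{thm:region} is proved in \S\ref{sec:region}. Because $\delta$ does not involve $M$, it determines the growth of the region exactly.

\begin{corollary}\label{cor:prelog}
Fix $K,T,\ru,\rd$ and let $M\to\infty$. Suppose that $cM\Gamma^0\preceq\Gamma\preceq c'M\Gamma^0$ for a fixed matrix $\Gamma^0\succeq0$ and constants $c,c'>0$. Call $J\subseteq[K]$ independent if $\Gamma^0_J$ is nonsingular. Then $\Rca/\log M$ converges, in Hausdorff distance, to
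\[
\mathrm{convex~hull}\Big\{\Big(1-\frac bT\Big)\mathbf{1}_J:\ 0\le b\le T,\ J\text{ is a union of $b$ independent sets}\Big\},
\]
where $\mathbf{1}_J$ is the indicator vector of $J$. Also,
\[
\Cs=\max_{0\le b\le T}\Big(1-\frac bT\Big)\min_{J\subseteq[K]}\big[K-|J|+b\operatorname{rank}\Gamma^0_J\big]\,\log M+O(1).
\]
\end{corollary}

Table~\ref{tab:prelog} gives three cases. In the second, $L$ sites have $M/L$ antennas each and $\Phi_k=\mathrm{diag}(\beta_{k1}I,\dots,\beta_{kL}I)$. Then $\Gamma^0=\beta\beta^{\mathrm{T}}$, and we assume that any $\min[K,L]$ rows of $\beta$ are linearly independent. With free channel knowledge the limit would be $K$ in all three cases.

\begin{table}[h]
\caption{Growth of the sum capacity with the number of antennas.}\label{tab:prelog}
\centering
\begin{tabular}{|l|c|}\hline
Covariance matrices & $\lim \Cs/\log M$\\\hline
all proportional & $\max_b\,(1-b/T)\min[K,b]$\\
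$L$ sites with generic gains & $\max_b\,(1-b/T)\min[K,Lb]$\\
linearly independent & $K(1-1/T)$\\\hline
\end{tabular}
\end{table}

These results have several consequences for system design.

\subsubsection{Number of streams}
With proportional covariances the limit is at most $T/4$, however many users there are. With $L$ sites it is at most $LT/4$. No protocol removes these ceilings. In general, the linear dependencies among the covariance matrices decide how much pilot contamination can be undone.

\subsubsection{Choice of pilots}
Our scheme uses random-phase pilots and never solves the assignment problem in Definition~\ref{def:f}. It needs no downlink pilots and no feedback. When the covariances are block diagonal over sites, each site uses only its own received pilots.

\subsubsection{Nearly equal covariances}
Theorem~\ref{thm:region} also covers the ground between the rows of Table~\ref{tab:prelog}. Let $K=2$, $\Phi_1=I/2$ and $\Phi_2=(I+\epsilon D)/2$, where $D$ is a traceless diagonal matrix of signs and $\epsilon^2=M^{-\theta}$ with $0\le\theta\le1$. Up to bounded terms, $f_1([2])=(2-\theta)\log M$ and $f_2([2])=2\log M$. Sharing one pilot therefore gives faster growth than using two exactly when $\theta<2/(T-1)$.

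\subsection{White Fading at High Signal-to-Noise Ratio}

The gap $\delta$ grows with the transmit powers, so Theorem~\ref{thm:region} does not give the degrees of freedom. For white fading we can let $M$ and the power grow together.

\begin{theorem}\label{thm:white}
Let $\Phi_k=I$ for all $k$, and let $\ru=\rd=\rho\ge1$. Then
\[
\Cs=\frac{i^*(T-i^*)}{T}\,\log(M\rho)+O\big(\log\log(16\rho)\big),\qquad i^*=\min\big[M,K,\lfloor T/2\rfloor\big],
\]
where the implied constant depends only on $K$ and $T$.
\end{theorem}

The proof is in \S\ref{sec:white}. The upper bound remains valid if the users cooperate fully and have free feedback. Hence reciprocity and interaction provide an array gain, but add no degrees of freedom to the one-way channel of \cite{ZT02}.

\section{The Capacity Region: Arbitrary Covariances}\label{sec:region}

\subsection{Reduction to a Subspace Channel}

Let $\Fca_t$ be the $\sigma$-field generated by the messages, $\omega$, and the outputs of all terminals before slot $t$. The direction and the inputs of slot $t$ are $\Fca_t$-measurable. This is all that the converses use about the base station, so they allow free feedback.

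Fix a block. Let $\mathcal{U}_t$ and $\mathcal{D}_t$ be its uplink and downlink slots before $t$. With $u_\tau=(u_{1,\tau},\dots,u_{K,\tau})^{\mathrm{T}}$, put
\[
B_t\triangleq\sum_{\tau\in\mathcal{U}_t}u_\tau u_\tau^\dagger .
\]
Let $B$ be the same sum over the whole block, let $b$ be the number of its uplink slots, and let $P=\sum_\tau\|x_\tau\|^2$ be its downlink energy. All of these are random.

Write $h_k=\Phi_k^{1/2}g_k$ with $g_k\sim\CN(0,I)$. Since the inputs are functions of the past, Bayes' rule shows that the density of $(g_1,\dots,g_K)$ given $\Fca_t$ is proportional to $e^{-Q}$, where
\begin{equation}\label{eq:post}
Q=\sum_k\|g_k\|^2+\sum_{\tau\in\mathcal{U}_t}\Big\|r_\tau-\sum_ku_{k,\tau}h_k\Big\|^2+\sum_{\tau\in\mathcal{D}_t}\sum_k\big|\bar y_{k,\tau}-x_\tau^\dagger h_k\big|^2 .
\end{equation}
This law is Gaussian with covariance at most $I$.

The next lemma shows that, under any protocol, the part of the output that can grow with $M$ lies in the column space of $\Gamma\circ B_t$.

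\begin{lemma}\label{lem:reduce}
In a downlink slot $t$ we can write $y_t=G_t\xi_t+\eta_t$, where $G_tG_t^\dagger=\rd\,\Gamma\circ B_t$ and
\[
1+\|\xi_t\|^2+\|\eta_t\|^2\le\Theta_t\,(1+P/\rd)^2(1+\rd)^2
\]
for a random variable $\Theta_t\ge1$ with $\E\Theta_t\le6KT$.
\end{lemma}

\begin{IEEEproof}
Let a hat denote conditional expectation given $\Fca_t$. The conditional mean minimizes \eqref{eq:post}, and the residuals at the minimizer are $\hat v_\tau$ and the conjugates of $\hat z_{k,\tau}$. Setting the gradient with respect to $g_k$ to zero and multiplying by $\Phi_k^{1/2}$ gives
\begin{equation}\label{eq:mean}
\hat h_k=\Phi_k\Big(\sum_{\tau\in\mathcal{U}_t}\bar u_{k,\tau}\hat v_\tau+\sum_{\tau\in\mathcal{D}_t}\overline{\hat z_{k,\tau}}\,x_\tau\Big).
\end{equation}
Choose Hermitian matrices $E_i$, at most $K$ in number, that form an orthonormal basis of the real span of the $\Phi_k$ for the trace inner product. If $\Phi_k=\sum_i\phi_{ki}E_i$, then $\Gamma_{kl}=\sum_i\phi_{ki}\phi_{li}$.

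Index the columns of $G_t$ and the entries of $\xi_t$ by the pairs $(\tau,i)$ with $\tau\in\mathcal{U}_t$, and set
\begin{gather*}
(G_t)_{k,(\tau,i)}=\sqrt{\rd}\,u_{k,\tau}\phi_{ki},\qquad (\xi_t)_{(\tau,i)}=\hat v_\tau^\dagger E_ix_t/\sqrt{\rd},\\
\eta_{k,t}=\sum_{\tau\in\mathcal{D}_t}\hat z_{k,\tau}\,x_\tau^\dagger\Phi_kx_t+(h_k-\hat h_k)^\dagger x_t+z_{k,t}.
\end{gather*}
Then $G_tG_t^\dagger=\rd\,\Gamma\circ B_t$, and \eqref{eq:mean} gives $y_t=G_t\xi_t+\eta_t$.

With sums over all earlier slots of the block, define
\[
\nu=\sum_{\tau,i}\|E_i\hat v_\tau\|^2,\qquad\zeta_k=\sum_\tau|\hat z_{k,\tau}|^2,\qquad e_k=\frac{|(h_k-\hat h_k)^\dagger x_t|^2}{\|x_t\|^2},
\]
where $e_k=0$ if $x_t=0$ or if $t$ is an uplink slot. By Jensen's inequality, $\E\|E_i\hat v_\tau\|^2\le\E\|E_iv_\tau\|^2=1$. Hence $\E\nu\le KT$, and similarly $\E\zeta_k\le T-1$. The conditional covariance of $h_k$ is at most $\Phi_k\preceq I$, so $\E e_k\le1$. By the Cauchy--Schwarz inequality,
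\[
\|\xi_t\|^2\le\nu P/\rd,\qquad|\eta_{k,t}|^2\le3\big(\zeta_kP^2+e_kP+|z_{k,t}|^2\big).
\]
The lemma follows with $\Theta_t=1+\nu+3\sum_k(\zeta_k+e_k+|z_{k,t}|^2)$, whose mean is at most $1+4KT+3K\le6KT$.
\end{IEEEproof}

\subsection{Outer Bound on the Capacity Region}

We use the duality bound on mutual information, as in \cite{LM03}, in a form that permits interaction. For $S\subseteq[K]$, let $O_t$ consist of the direction of slot $t$ and, in a downlink slot, of $y_{S,t}$. Let $O$ be the sequence of all $O_t$. Note that $\omega$ and $O^{t-1}$ determine the past inputs of the users in $S$, and therefore $(B_t)_S$.

\begin{lemma}\label{lem:dual}
Let $\Psi_t$ be the covariance of $y_{S,t}$ given $\Fca_t$. For every conditional density $q$ of $O$ given $\omega$,
\[
I(W_S;O\,|\,\omega)\le\E\Big[-\log q(O\,|\,\omega)-\sum_{t\ \mathrm{downlink}}\log\det(\pi e\Psi_t)\Big].
\]
\end{lemma}

\begin{IEEEproof}
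By the chain rule, the left side is at most
\[
\sum_tI(\Fca_t;O_t\,|\,O^{t-1},\omega)=\E\sum_t\log p(O_t\,|\,\Fca_t)-\E\log p(O\,|\,\omega).
\]
Given $\Fca_t$, the direction is fixed and $y_{S,t}$ is Gaussian by \eqref{eq:post}. This evaluates the first term. Replacing $p$ by $q$ can only increase the second.
\end{IEEEproof}

Let $|S|=m\ge1$. We choose $q$ to give each direction probability $1/2$, and to give each downlink output the density $\varphi_{\Sigma_t}$ with
\[
\Sigma_t=I+\rd(\Gamma\circ B_t)_S .
\]
We have $\Psi_t\succeq I$ and $m+1\le2m$. By Lemmas~\ref{lem:density} and \ref{lem:reduce}, the contribution of one block to the bound of Lemma~\ref{lem:dual} is at most the expectation of
\begin{equation}\label{eq:block}
T\log2+\sum_{t\ \mathrm{downlink}}\log\det\Sigma_t+2m\sum_{t}\log\big[\Theta_t(1+P/\rd)^2(1+\rd)^2\big].
\end{equation}
Since $B_t\preceq B$, the Schur product theorem gives $\Gamma\circ B_t\preceq\Gamma\circ B$. Apply Lemma~\ref{lem:upper} to the matrix with columns $u_\tau/\sqrt{\ru}$. In each of the $T-b$ downlink slots we obtain
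\[
\log\det\Sigma_t\le f_b(S)+\sum_{k\in S}\log(1+TB_{kk}/\ru).
\]

Let $p_b$ be the probability that a uniformly chosen block has $b$ uplink slots. This vector does not depend on $S$. For such a block, $\E P\le T\rd$ and $\E B_{kk}\le T\ru$. Averaging \eqref{eq:block} over the blocks and using Jensen's inequality,
\begin{align*}
\frac{I(W_S;O\,|\,\omega)}{NT}&\le F_p(S)+m\log\Big[2(1+T^2)\big(6KT(1+T)^2(1+\rd)^2\big)^2\Big]\\
&\le F_p(S)+m\delta,
\end{align*}
where the last step uses $T\ge2$.

Now apply Fano's inequality along a sequence of protocols for which $p$ converges. Every $R\in\Rca$ thus satisfies $R(S)\le F_p(S)+|S|\delta$ for one $p$ and all $S$. With \eqref{eq:shift}, this proves the first implication of Theorem~\ref{thm:region}. Taking $S=[K]$ proves the upper bound on $\Cs$.

\subsection{Achievability Scheme}

Fix $1\le b<T$ and an ordering of the users, which we take to be $1,\dots,K$. Put
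\[
\kappa=1+KT\ru,\qquad\gamma=\frac{\rd}{K\kappa}.
\]

\noindent\textbf{Training.}
The first $b$ slots of each block are uplink slots. The symbols $u_{k,\tau}$ have modulus $\sqrt{\ru}$ and independent uniform phases, drawn afresh from $\omega$ in each block. Let $\Omega=\Gamma\circ B$. We condition on the pilots until the rates are computed.

\noindent\textbf{Beamforming.}
In a downlink slot the base station forms a vector $a\in\Cbb^K$ that is independent of the fading and noise. It sends the bilinear signal (cf.\ \cite{AM12,NWJU18})
\[
x=\sum_{\tau=1}^bA_\tau r_\tau,\qquad A_\tau=\sum_la_l\,\bar u_{l,\tau}\Phi_l .
\]
Given $a$,
\[
\E[h_k^\dagger x]=\sum_\tau u_{k,\tau}\tr(A_\tau\Phi_k)=(\Omega a)_k .
\]
The covariance of the stacked vector $(r_1,\dots,r_b)$ has norm at most $1+Kb\ru\le\kappa$. Therefore
\begin{equation}\label{eq:power}
\E\|x\|^2\le\kappa\sum_\tau\|A_\tau\|_F^2=\kappa\,a^\dagger\Omega a .
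\end{equation}
Given $a$, the vectors $h_k$ and $x$ are jointly circularly symmetric Gaussian. The formula for Gaussian fourth moments then gives
\begin{equation}\label{eq:var}
\mathrm{Var}(h_k^\dagger x)=\tr\big(\Phi_k\,\E[xx^\dagger]\big)\le\E\|x\|^2 .
\end{equation}

\noindent\textbf{Precoding.}
We choose $a$ by regularized Tomlinson--Harashima precoding \cite{Tom71,HM72}. Let $I+\gamma\Omega=LL^\dagger$, with $L$ lower triangular and $L_{kk}>0$. Let $[\,\cdot\,]$ denote reduction modulo the Gaussian integers into the unit square centered at zero.

Let $c_k$ be the code symbol of user $k$ plus a uniform dither from $\omega$, reduced in this way. The $c_k$ are independent and uniform on the square, for all messages. Define successively
\[
d_k=\Big[c_k-\sum_{l<k}L_{kl}d_l/L_{kk}\Big],
\]
and then set
\[
s=Ld,\qquad a=\gamma(I+\gamma\Omega)^{-1}s .
\]
The $d_k$ are again independent and uniform, with variance $1/6$, and $[s_k/L_{kk}]=c_k$. Moreover,
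\[
a^\dagger\Omega a\le\gamma\,s^\dagger(I+\gamma\Omega)^{-1}s=\gamma\|d\|^2 .
\]
By \eqref{eq:power}, $\E\|x\|^2\le\rd$, so both power constraints hold.

\noindent\textbf{Decoding.}
Since $\Omega a=s-(I+\gamma\Omega)^{-1}s$, user $k$ receives $y_k=s_k+n_k$, where
\[
n_k=-\big((I+\gamma\Omega)^{-1}s\big)_k+\big(h_k^\dagger x-(\Omega a)_k\big)+z_k .
\]
The three terms are uncorrelated. The vector $(I+\gamma\Omega)^{-1}s$ has covariance $(I+\gamma\Omega)^{-1}/6$, so \eqref{eq:var} gives $\E|n_k|^2\le2+\rd$. The symbol $c_k$ has differential entropy zero, and reduction modulo a lattice does not increase differential entropy. Hence
\[
I(c_k;y_k)\ge-h(n_k/L_{kk})\ge\log L_{kk}^2-\delta_1,\qquad\delta_1\triangleq\log\big(\pi e(2+\rd)\big).
\]

Each user sees a channel that is memoryless across blocks, with the pilots and its own dither as part of the output. Its $T-b$ inputs in a block are independent, so the mutual information of the block is at least the sum of the single-slot terms. By the channel coding theorem, the rates
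\begin{equation}\label{eq:rates}
R_k=\Big(\Big(1-\frac bT\Big)\E\log L_{kk}^2-\delta_1\Big)^+
\end{equation}
are achievable.

\noindent\textbf{The region.}
Let $\tilde f_b(S)=\E\log\det(I+\gamma\Omega_S)$, and let $\tilde f_0=0$. These functions are nondecreasing and submodular. The numbers $\E\log L_{kk}^2$ form the corner point of $\tilde f_b$ for the chosen ordering.

Time-sharing over $b$ and over orderings therefore achieves $(R-\delta_1)^+$ for every $R\in\mathcal{P}\big(\sum_bp_b(1-b/T)\tilde f_b\big)$. Since $I+\gamma\Omega\succeq(I+\rd\Omega)/(K\kappa)$, Lemma~\ref{lem:phase} gives
\[
\tilde f_b(S)\ge f_b(S)-|S|\log(K\kappa).
\]
Finally, $\delta_1+\log(K\kappa)\le\delta$, and \eqref{eq:shift} yields the second implication of Theorem~\ref{thm:region}. Summing \eqref{eq:rates} over $k$ gives the lower bound on $\Cs$, and the theorem is proved.

\subsection{Proof of Corollary~\ref{cor:prelog}}

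The assumption implies $\log\det(I+\Lambda_S)=\operatorname{rank}(\Gamma^0_S)\log M+O(1)$. Hence
\[
f_b(S)=r_b(S)\log M+O(1),
\]
where $r_b(S)$ is the largest size of a subset of $S$ that is a union of $b$ independent sets. The matroid union theorem \cite[Ch.~42]{Sch03} states that these unions are the independent sets of a matroid, with rank function
\[
r_b(S)=\min_{J\subseteq S}\big[|S\setminus J|+b\operatorname{rank}\Gamma^0_J\big].
\]
This gives the formula for $\Cs$.

By Theorem~\ref{thm:region} and \eqref{eq:shift}, $\Rca/\log M$ converges to $\bigcup_p\mathcal{P}\big(\sum_bp_b(1-b/T)r_b\big)$. This set contains the stated convex hull. Conversely, corner points are linear in the set function, and each corner point of $r_b$ is the indicator vector of a union of $b$ independent sets. The convex hull is closed under decreasing coordinates within $\mathbb{R}_+^K$, so the two sets are equal.

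\section{The Sum Capacity: White Fading}\label{sec:white}

We now prove Theorem~\ref{thm:white}. All implied constants in this section depend only on $K$ and $T$. Let $H$ be the $K\times M$ matrix with rows $h_k^\dagger$, so that $y_t=Hx_t+z_t$ and $r_t=H^\dagger u_t+v_t$.

\subsection{Upper Bound}

We apply Lemma~\ref{lem:dual} with $S=[K]$. Number the downlink slots of a block $j=1,\dots,n$, where $n=T-b$. Collect their inputs, outputs and noise as columns, so that $Y=HX+Z$. Let $\lambda_1\ge\dots\ge\lambda_n\ge1$ be the eigenvalues of $I+X^\dagger X$.

Let $B_j$ denote $B_t$ at the $j$th downlink slot. Let $\Pi_j$ be the orthogonal projection of $\Cbb^K$ onto the range of $B_j$, and let $\Xi_j$ be that of $\Cbb^M$ onto the span of $x_1,\dots,x_j$.

\noindent\textbf{The conditional law.}
At the $j$th downlink slot, \eqref{eq:post} becomes, up to a term free of $H$,
\[
\tr\Big(H\Big(I+\sum_{i<j}x_ix_i^\dagger\Big)H^\dagger\Big)+\tr(H^\dagger B_jH)-2\operatorname{Re}\tr\Big(H^\dagger\Big(\sum_{i<j}y_ix_i^\dagger+\sum_\tau u_\tau r_\tau^\dagger\Big)\Big).
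\]
In an eigenbasis of $B_j$, the rows of $H$ are thus conditionally independent. We draw two conclusions.

First, each of the at least $(K-b)^+$ coordinates of $y_j$ in $\ker B_j$ has conditional variance $1+x_j^\dagger(I+\sum_{i<j}x_ix_i^\dagger)^{-1}x_j$. The other coordinates have variance at least one. By the matrix determinant lemma,
\begin{equation}\label{eq:noise}
\sum_{j=1}^n\log\det\Psi_j\ge(K-b)^+\sum_{i=1}^n\log\lambda_i .
\end{equation}

Second, let $w_j$ be the unit vector that $x_j$ adds in the Gram--Schmidt process, or zero if it adds none. If $w_j\ne0$, then $(I-\Pi_j)Hw_j$ appears in the exponent only through its squared norm. It is therefore conditionally $\CN(0,I-\Pi_j)$. The ranges of the $\Pi_j$ increase with $j$, so for every $j$,
\begin{equation}\label{eq:small}
\|(I-\Pi_j)H\Xi_j\|_F^2\le\Theta\triangleq\sum_{i=1}^n\|(I-\Pi_i)Hw_i\|^2,\qquad\E\Theta\le KT .
\end{equation}

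\noindent\textbf{The reference density.}
Given $\omega$ and the earlier blocks, we define $q$ on a block in three steps.
\begin{enumerate}
\item Draw the $T$ directions uniformly. This fixes $n$.
\item Draw $A\in\mathcal{A}_n$ according to the distribution $\mu$ of Lemma~\ref{lem:cover}. Write $A^{-1}=FF^\dagger$, with $F$ upper triangular and $F_{jj}>0$.
\item Draw the columns $y'_j$ of $YF$ in order, with densities $\varphi_{\Sigma_j}$, where $\Sigma_j=I+M\Pi_j$.
\end{enumerate}
The last step is well defined, because $y'_1,\dots,y'_{j-1}$ determine $y_1,\dots,y_{j-1}$ and hence $\Pi_j$. The map $Y\mapsto YF$ has Jacobian $(\det A)^{-K}$. If $n=0$, only the first step is used.

A mixture is at least as large as any one of its terms. We use the term that Lemma~\ref{lem:cover} provides for $G=I+X^\dagger X$. Then $F^\dagger GF\preceq I$, so each column $F_j$ of $F$ satisfies $\|XF_j\|^2+\|F_j\|^2\le1$. Also, $XF_j$ lies in the range of $\Xi_j$, and $y'_j=HXF_j+ZF_j$. By \eqref{eq:small},
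\[
y_j'^\dagger\Sigma_j^{-1}y'_j\le\Theta'\triangleq2\big(\|H\|_F^2/M+\Theta+\|Z\|_F^2\big),\qquad\E\Theta'=O(1).
\]
Furthermore, $\log\det\Sigma_j\le\min[b,K]\log(1+M)$.

\noindent\textbf{Counting dimensions.}
Combine these estimates with \eqref{eq:noise}, and use
\[
n+K-(K-b)^+=n+\min[b,K]\le T .
\]
The contribution of the block to Lemma~\ref{lem:dual} is at most the expectation of
\[
\sum_{i=1}^{\min[K,n]}(T-2i+1)\log\lambda_i+(T-b)\min[b,K]\log(1+M)+O\big(\log\log(16(1+P))+\log(1+\Theta')\big),
\]
where we used $\lambda_1\le1+P$.

In the sum, $\lambda_i=1$ for $i>M$, and the coefficient is positive only for $i\le\lfloor T/2\rfloor$. The sum is therefore at most
\[
\sum_{i=1}^{i^*}(T-2i+1)\log(1+P)=i^*(T-i^*)\log(1+P).
\]
For the second term, let $i_0=\min[K,\lfloor T/2\rfloor]$, so that $(T-b)\min[b,K]\le i_0(T-i_0)$. If $M\ge i_0$ then $i_0=i^*$, and otherwise $\log(1+M)=O(1)$. In both cases this term is at most $i^*(T-i^*)\log M+O(1)$.

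We average over the blocks and apply Jensen's inequality with $\E P\le T\rho$. Fano's inequality then gives the upper bound of Theorem~\ref{thm:white}. The argument used only that the uplink inputs are functions of $\omega$, the directions and the past outputs of all users. It thus covers cooperating users.

\subsection{Lower Bound}

We use orthogonal uplink pilots as in \cite{Mar06}, followed by regularized channel inversion. Serve $i^*$ users, and let user $k$ send $\sqrt\rho$ alone in slot $k$. The base station forms the conditional mean $\hat H$ of their $i^*\times M$ channel matrix. Its entries are independent with variance $\rho/(1+\rho)\ge1/2$. The estimation error is independent of $\hat H$, and its entries have variance $1/(1+\rho)$.

In each of the other $T-i^*$ slots, let the data vector be $s\sim\CN(0,\sigma^2I)$, where
\[
\sigma^{-2}=\E\tr(I+\rho\hat H\hat H^\dagger)^{-1}.
\]
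The base station sends the vector $x$ that minimizes $\|x\|^2/\rho+\|\hat Hx-s\|^2$. The minimum equals $s^\dagger(I+\rho\hat H\hat H^\dagger)^{-1}s$ and has mean one. Hence $\E\|x\|^2\le\rho$ and $\E|y_k-s_k|^2\le3$, which gives $I(s_k;y_k)\ge\log(\sigma^2/3)$.

The $k$th diagonal entry of $(I+\rho\hat H\hat H^\dagger)^{-1}$ is the inverse squared distance from row $k$ of $[\sqrt\rho\hat H\ \ I]$ to the span of the other rows. It is thus at most $1/(1+\rho\chi/2)$, where $\chi$ is a sum of $M-i^*+1$ independent unit exponential variables. The mean of this bound is at most $2/(\rho(M-i^*))$ if $M>i^*$, and at most $(2/\rho)(1+\log(1+\rho/2))$ if $M=i^*$. In both cases
\[
\log\sigma^2\ge\log(M\rho)-O(\log\log(16\rho)).
\]
Summing over $i^*$ users and $T-i^*$ slots completes the proof of Theorem~\ref{thm:white}.

\section{Conclusions}\label{sec:concl}

We have characterized the capacity region of the non-coherent time-division duplex downlink, to within a gap that is uniform in the number of antennas and in the spatial covariances. Under every protocol the array gain is confined to a subspace fixed by the uplink signals and the covariances. The largest dimension of this subspace is a matroid union rank, and random-phase pilots attain it for all sets of users at once. For white fading, a count of the subspaces spanned by the downlink signals shows that the factor $i^*(T-i^*)$ governs both the array gain and the degrees of freedom.

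Two problems remain open. One is a gap that is also uniform in the transmit powers for general covariances. The other is the capacity region when the sites do not share messages, where our outer bound still holds but need not be tight.

\appendices
\section{Proofs}\label{app:proofs}

For the first two proofs, choose vectors $a_1,\dots,a_K$ with Gram matrix $\Lambda$. Let $G$ be the matrix whose $k$th row is
\[
G_k=(U_{k1}a_k,\dots,U_{kb}a_k).
\]
Then $GG^\dagger=\Lambda\circ UU^\dagger$, and
\begin{equation}\label{eq:minors}
\det\big(I+(GG^\dagger)_S\big)=\sum_{J\subseteq S}\Big\|\bigwedge_{k\in J}G_k\Big\|^2 .
\end{equation}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:upper}]
The case $b=0$ is trivial. Otherwise, split each $G_k$ into its $b$ mutually orthogonal blocks, and expand the exterior product over the maps $\sigma:J\to[b]$. The term of $\sigma$ has norm
\[
\prod_{k\in J}|U_{k\sigma(k)}|\ \prod_{\tau=1}^b\big(\det\Lambda_{\sigma^{-1}(\tau)}\big)^{1/2}\le e^{f_b(S)/2}\prod_{k\in J}|U_{k\sigma(k)}| .
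\]
The triangle and Cauchy--Schwarz inequalities give
\[
\Big\|\bigwedge_{k\in J}G_k\Big\|^2\le e^{f_b(S)}\prod_{k\in J}\Big(\sum_\tau|U_{k\tau}|\Big)^2\le e^{f_b(S)}\prod_{k\in J}b\,(UU^\dagger)_{kk}.
\]
Summing over $J$ in \eqref{eq:minors} proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:phase}]
The right side of \eqref{eq:minors} is a sum of squared moduli of polynomials in the entries of $U$. Its logarithm is therefore subharmonic in each entry. In particular, its average over a circle centered at zero is at least its value at zero.

Take a partition $S_1,\dots,S_b$ that attains $f_b(S)$. One at a time, replace by zero each entry $U_{k\tau}$ with $k\notin S_\tau$. No step increases the expectation. At the end $(\Lambda\circ UU^\dagger)_S$ is block diagonal, with blocks unitarily equivalent to the $\Lambda_{S_\tau}$. The log-determinant then equals $f_b(S)$.
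\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:density}]
In polar coordinates,
\[
\int_{\Cbb^m}(1+\|y\|^2)^{-m-1}dy=\frac{\pi^m}{(m-1)!}\int_0^\infty\frac{r^{m-1}\,dr}{(1+r)^{m+1}}=\frac{\pi^m}{m!}.
\]
A linear change of variables gives the first claim. The second holds because the matrix $\Sigma^{-1/2}[A\ \ I]$ has orthonormal rows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cover}]
Apply Cholesky factorization to $G$, always pivoting on the largest diagonal entry. After a permutation of the coordinates, this gives
\[
G=V^\dagger\mathrm{diag}(d_1,\dots,d_n)V,
\]
where $V$ is unit upper triangular, $|V_{ij}|\le1$, and $d_1\ge\dots\ge d_n\ge1$. The norms of $V$ and $V^{-1}$ are $O(1)$, so $\log d_i=\log\lambda_i+O(1)$. Let $e_i$ be the least power of two that is at least $d_{\min[i,K+1]}$, and let $D=\mathrm{diag}(e_1,\dots,e_n)$.

We round $V$ to a unit upper triangular matrix $\tilde V$, from the last row upward. Let $I_i$ be row $i$ of the identity matrix. Once the rows $\tilde V_j$ with $j>i$ are chosen, write
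\[
V_i=I_i+\sum_{j>i}\alpha_{ij}\tilde V_j .
\]
Let $\tilde\alpha_{ij}$ be a nearest point to $\alpha_{ij}$ in the lattice of Gaussian integers scaled by $\sqrt{e_j/e_i}$, and put $\tilde V_i=I_i+\sum_{j>i}\tilde\alpha_{ij}\tilde V_j$. By induction over the rows, all $\alpha_{ij}$ and all entries of $\tilde V$ are $O(1)$. Thus, given $D$, each $\tilde\alpha_{ij}$ takes $O(e_i/e_j)$ values.

By construction, $V=(I+\Delta)\tilde V$, where $\Delta$ is strictly upper triangular and $|\Delta_{ij}|\le\sqrt{e_j/e_i}$. The entries of $D^{1/2}(I+\Delta)D^{-1/2}$ have modulus at most one, so its norm is at most $n$. Hence
\[
G\preceq V^\dagger DV\preceq A\triangleq n^2\tilde V^\dagger D\tilde V,\qquad\det A=n^{2n}\prod_ie_i .
\]

Let $\mathcal{A}_n$ consist of all matrices obtained in this way, with the permutation undone. To define $\mu$, draw the permutation uniformly. Draw each integer $\log_2e_i$ independently, with probability proportional to $(1+\log_2e_i)^{-2}$. Draw each $\tilde\alpha_{ij}$ uniformly from its possible values, and condition on obtaining a description of an element of $\mathcal{A}_n$. Then
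\[
\log\frac1{\mu(A)}\le\sum_{i<j}\log\frac{e_i}{e_j}+O\big(\log\log(16\lambda_1)\big).
\]
Since $\sum_{i<j}\log(e_i/e_j)=\sum_i(n-2i+1)\log e_i$, we get
\[
\log\frac{(\det A)^K}{\mu(A)}\le\sum_{i=1}^n(n+K-2i+1)\log e_i+O\big(\log\log(16\lambda_1)\big).
\]
If $n>K$, the $e_i$ with $i>K$ are all equal, and their coefficients sum to zero. For $i\le K$ we have $\log e_i=\log\lambda_i+O(1)$, which proves the lemma.
\end{IEEEproof}

\end{document}
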